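\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Metastable Gravitons and Time Advances\\[2mm] in Infinite Volume Extra Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}{\bf Abstract}\end{center}

When the extra dimensions have infinite volume, Newton's law on a brane must be carried by massive gravitons. Dvali, Gabadadze and Porrati showed that the helicity-zero polarization then spoils the bending of light, and suggested that every theory of this kind is in trouble. Their effect can be screened by nonlinearities. We show that the same polarization has a second defect, which occurs on exact shock wave solutions and is not screened. It crosses the shock of a positive-energy bulk source with a time {\it advance}. We compute the tree-level delay for any number of extra dimensions, any warping and any induced Einstein terms. Suppose that massive gravitons supply more than half of Newton's constant, and that Newton's law holds to accuracy $\epsilon\le10^{-3}$ over a factor $1/\epsilon$ in momentum. Then, at small impact parameter $b$, some state is advanced by at least $1/(70\epsilon)$ times the largest ordinary Shapiro delay. No energy condition is imposed on the background. For several classes of asymptotically flat bulks we show that the advance extends up to $b$ of the order of the crossover scale $r_c$. In the Dvali--Gabadadze--Porrati and Gregory--Rubakov--Sibiryakov models, a source of energy $E$ gives an advance of order $G_NE\,(r_c/b)^2$.

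\newpage

Four-dimensional gravity on a brane is usually due to a normalizable graviton zero-mode, which exists when the warped volume of the extra space is finite \cite{ADDRS}. If the volume is infinite, a continuum of massive gravitons can still imitate Newton's law over a long range of distances \cite{GRS,CEH,DGP0}. Dvali, Gabadadze and Porrati \cite{DGP0} described this continuum as a metastable graviton. They pointed out that the van Dam--Veltman--Zakharov discontinuity \cite{vDVZ} then reduces the bending of light to $3/4$ of Einstein's value, and they expected serious difficulties whenever massive modes dominate the force.

Their argument uses the linearized field of a static source, and this is its weak point. In the DGP model \cite{DGP}, nonlinear effects screen the helicity-zero mode and restore the correct bending \cite{Vain}. The objections found later concern particular models. The Gregory--Rubakov--Sibiryakov (GRS) model \cite{GRS} has a ghost \cite{PRZ}. So does the simplest induced gravity in higher codimension \cite{DR}, although brane tension can remove it \cite{casc}. Induced Einstein terms worsen the high-energy growth of Kaluza--Klein amplitudes in the Randall--Sundrum model \cite{Chiv}. Closest to our subject, the DGP scalar is locally superluminal on certain backgrounds, both in the decoupling limit \cite{Adams} and in the full theory \cite{HNP}.

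A more robust test than the local speed is the sign of the Shapiro delay in a shock wave, because this is an $S$-matrix observable \cite{CEMZ}. The test has been applied to one massive graviton, with or without a massless one \cite{CLR,HJR}, and Ref.~\cite{HJR} found that a special cubic vertex passes it. Shock waves of particles confined to a DGP brane were constructed in Ref.~\cite{Kal}.

In this letter we apply the test to the whole Kaluza--Klein spectrum, and we allow the source to move in the bulk. We first derive a closed formula for the delay. We then prove that it takes large negative values whenever Newton's law is accurate and comes mostly from massive modes. Thus the expectation of Ref.~\cite{DGP0} holds for a broad class of theories, in a form that does not depend on the linearized field of a star.

\medskip

We take a background with four-dimensional Poincar\'e invariance,
\begin{equation}
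ds^2=A(y)\left(\eta_{\mu\nu}dx^\mu dx^\nu+\gamma_{mn}(y)\,dy^mdy^n\right),
\end{equation}
where $y$ ranges over an $N$-dimensional space $X$ and the signature is mostly plus. The metric is the only spin-2 field. Replace $\eta_{\mu\nu}$ by $g_{\mu\nu}(x,y)$ with $\det g=-1$, and keep all other fields and all branes fixed. Our assumption on the theory is that its action then reduces, up to a constant, to
\begin{equation}
S=\frac12\int d^4x\int_Xd\mu\left[R(g)+\frac14\nabla g^{\mu\nu}\cdot\nabla g_{\mu\nu}\right].
\label{S}
\end{equation}
Here $R(g)$ is the four-dimensional curvature at fixed $y$, $\nabla$ is the gradient on $X$, and $\mu$ is a positive measure.

This assumption covers the usual constructions. The bulk Einstein term gives (\ref{S}) with $d\mu=M_*^{2+N}A^{1+N/2}\sqrt\gamma\,d^Ny$. An Einstein term on a brane adds a similar measure concentrated on that brane, where $\nabla$ means the tangential gradient (zero for a 3-brane). A dilaton coupling to curvature rescales the measure. Tensions of either sign, Gibbons--Hawking terms, and minimally coupled scalars and fluxes see $g_{\mu\nu}$ only through its determinant, so they contribute only to the constant. The models of Refs.~\cite{ADDRS,GRS,DGP,casc,Kogan} are all of this type.

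Transverse traceless fluctuations decouple from the other fields at linear order \cite{CEHS}. By (\ref{S}), their squared masses form the spectrum of the operator $H$ defined by
\begin{equation}
\int\phi\,H\psi\,d\mu=\int\nabla\phi\cdot\nabla\psi\,d\mu .
\label{H}
\end{equation}
This definition includes the junction conditions. The operator $e^{-\tau H}$ describes diffusion on $X$. It is symmetric, preserves positivity, and obeys $e^{-\tau H}1\le1$ \cite{Markov}.

Let our brane sit at $y=o$. For Euclidean four-momentum $p$, set
\begin{equation}
(H+p^2)G_p=\delta_o,\qquad D(p)=G_p(o)=\int\frac{\rho(dm)}{p^2+m^2},\qquad\kappa(p)=p^2D(p).
\label{D}
\end{equation}
The positive measure $\rho(dm)=|\psi_m(o)|^2dm$ is the spectral density of Ref.~\cite{DGP0}. We assume that $D(p)$ is finite, as it is in codimension one. A brane of higher codimension must be resolved. For example, it may be a spherical shell, and $X$ is then the radial half-line.

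The increasing function $\kappa(p)$ is $8\pi$ times the spin-2 part of the running Newton constant. Gravity is four-dimensional where $\kappa$ is constant. The limit $\kappa(0)$ is the contribution of the zero-mode, and it vanishes if the volume $\mu(X)$ is infinite.

\medskip

Now send a pulse of massless particles along $x^3$, at fixed $y$. With $x^\pm=x^0\pm x^3$, its field is
\begin{equation}
g_{\mu\nu}dx^\mu dx^\nu=-dx^+dx^-+d\vec x^{\,2}+f(\vec x,y)\,\delta(x^-)(dx^-)^2,\qquad (H-\partial_{\vec x}^2)f=2{\cal E},
\label{shock}
\end{equation}
where ${\cal E}\ge0$ is the energy per unit $d^2x\,d\mu$. This solution is exact. The perturbation is proportional to $n_\mu n_\nu$ with $n=dx^-$, and $n^2=0$, $n\cdot\partial f=0$. Every factor of $n$ in a field equation must therefore carry a free index, which leaves no room for terms nonlinear in $f$. For ${\cal E}=\sigma(y)\delta^2(\vec x)$, the profile at impact parameter $b=|\vec x|$ is
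\begin{equation}
f_b=\frac1\pi K_0\big(b\sqrt{H+\lambda^2}\big)\,\sigma=\frac1{2\pi}\int_0^\infty\frac{d\tau}\tau\,e^{-b^2/4\tau-\lambda^2\tau}\,e^{-\tau H}\sigma\ \ge0 .
\label{fb}
\end{equation}
We have inserted a regulator $\lambda$ for the infrared logarithm that a zero-mode would produce.

A light ray crossing the shock is shifted by $\Delta x^+=f$, which is a delay. On a graviton, at first order in $f$, the shock acts as $1+i|p_+|\Delta$, where $\Delta$ is the Hermitian delay operator \cite{CEMZ,HJR}. It is obtained by evaluating the cubic term of the action on the incoming wave, the outgoing wave and the shock. All three are transverse and traceless, so (\ref{S}) is all that we need.

Expand the three waves in eigenfunctions $\psi_i$ of $H$, with masses $m_i$. The label 3 refers to the shock, $f=\sum_3f_3\psi_3$, and sums include integrals over the continuum. The momentum $p_3$ of the shock obeys $n\cdot p_3=0$, so $p_3^2=\vec p_3^{\,2}$. At fixed $p_+$ the vertex is a polynomial in the transverse momenta. By (\ref{shock}), a term with a factor $\vec p_3^{\,2}+m_3^2$ is supported on the source. Hence, for $b>0$, we may put all three waves on shell.

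Write $g=e^h$ with $h$ traceless. The gradient term in (\ref{S}) is even in $h$ and has no cubic part. The vertex is therefore $c_{123}=\int\psi_1\psi_2\psi_3\,d\mu$ times a polynomial in the four-dimensional momenta and polarizations, and this polynomial is the same for every $X$. We can read it off from flat six-dimensional space, using plane waves $e^{ik_i\cdot y}$ with $k_i^2=m_i^2$ and $\sum k_i=0$. There it is the usual three-graviton amplitude of Einstein gravity. For polarizations $e_i^\mu e_i^\nu$ and incoming momenta $p_i$, the vertex is thus a universal constant times
\begin{equation}
c_{123}\,Y^2,\qquad Y=(e_1\cdot e_2)(e_3\cdot p_1)+(e_2\cdot e_3)(e_1\cdot p_2)+(e_3\cdot e_1)(e_2\cdot p_3).
\end{equation}
For compact Ricci-flat $X$, the Kaluza--Klein vertices were worked out in Ref.~\cite{BH}.

Put $e_3=n$, $p_1=p$ and $p_2=-p'$. An orthonormal basis of vectors transverse to $p$ is
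\[
e_a=\hat x_a-\frac{\hat x_a\cdot p}{n\cdot p}\,n\quad(a=1,2),\qquad e_L=\frac p{m_1}+\frac{m_1}{n\cdot p}\,n,
\]
and similarly for $p'$. Define $\tilde e=e-p\,(e\cdot n)/(n\cdot p)$ and likewise $\tilde e'$. Since $n\cdot p=n\cdot p'$,
\[
\frac Y{n\cdot p}=\tilde e\cdot\tilde e'-\frac{(e\cdot n)(e'\cdot n)}{(n\cdot p)^2}\,p\cdot p' .
\]
We have $\tilde e_a=e_a$, $e_a\cdot n=0$, $\tilde e_L\propto n$ and $e_L\cdot n=n\cdot p/m_1$. In this basis, therefore,
\begin{equation}
\frac Y{n\cdot p}={\rm diag}(1,1,\zeta),\qquad\zeta=-\frac{p\cdot p'}{m_1m_2}=\frac{m_1^2+m_2^2-m_3^2}{2m_1m_2}.
\end{equation}
This matrix acts on each index of the spin-2 polarization, so it preserves helicity. The helicity-zero tensor is ${\rm diag}(-1,-1,2)/\sqrt6$. The overall constant is fixed by flat space, where the delay of a transverse graviton is $f$. We obtain
\begin{equation}
\langle2|\Delta|1\rangle=\sum_3f_3\,c_{123}\times
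\begin{cases}1,&\text{helicity }\pm2,\\ \zeta,&\text{helicity }\pm1,\\ (1+2\zeta^2)/3,&\text{helicity }0.\end{cases}
\label{modes}
\end{equation}

The sum over modes can be done. Take a helicity-zero state with real internal wave function $\psi$, and write $\psi=Hu$. Its mean delay is $\Delta_0=Q[f]/\int\psi^2d\mu$, where
\begin{align}
Q[f]&=\frac13\int\left[f\psi^2+2f\,\nabla\psi\cdot\nabla u-(Hf)|\nabla u|^2\right]d\mu\label{Q1}\\
&=\int\left[f\psi^2-\frac23\,\psi\,\nabla f\cdot\nabla u-\frac13(Hf)|\nabla u|^2\right]d\mu .\label{Q2}
\end{align}
Indeed, (\ref{H}) and the Leibniz rule give $\int\psi_3\nabla\psi_1\cdot\nabla\psi_2\,d\mu=m_1m_2\zeta\,c_{123}$. The symmetrized coefficient of $u_1u_2f_3c_{123}$ in (\ref{Q1}) is then
\[
\tfrac13\left[m_1^2m_2^2+(m_1^2+m_2^2-m_3^2)\,m_1m_2\zeta\right]=\tfrac13m_1^2m_2^2(1+2\zeta^2),
\]
in agreement with (\ref{modes}). The form (\ref{Q2}) follows by an integration by parts.

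Radions and other fields may mix with the graviton as it crosses the shock, but they cannot change the diagonal element $\Delta_0$. In a theory without ghosts, $\Delta_0<0$ therefore means that $\Delta$ has negative spectrum.

The formula can be checked in two ways. First, take five-dimensional Einstein gravity with $A=a^2(z)$ and $d\mu=a^3dz$. Integrating (\ref{Q1}) by parts gives
\begin{equation}
Q[f]=\int f\left[\Big(u''+\frac{a'}a\,u'\Big)^2+2a\Big(\frac1a\Big)''u'^2\right]a^3dz .
\end{equation}
The null energy condition is $(1/a)''\ge0$. It guarantees a delay, as one expects from Ref.~\cite{GW}. (The quadratic form in (\ref{Q1}) is that of the Bakry--\'Emery condition with effective dimension $-2$, which was related to this energy condition in Ref.~\cite{DDMT}.)

Second, take the DGP model, with crossover scale $r_c$, and a state localized on the brane. Equation (\ref{Q2}) reduces to
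\begin{equation}
\Delta_0=\Big(f-\frac{r_c}3\,\partial_zf\Big)\Big|_{z=0^+},
\label{dgp}
\end{equation}
as shown in the Appendix. On the other hand, the brane-bending mode is known to propagate with the inverse metric $g^{\mu\nu}+\frac23r_c(K^{\mu\nu}-Kg^{\mu\nu})$, where $K_{\mu\nu}=\frac12\partial_zg_{\mu\nu}$; see Ref.~\cite{LPR} and Eq.~(3) of Ref.~\cite{HNP}. On the background (\ref{shock}) this is again a shock metric, and its profile is exactly (\ref{dgp}).

\medskip

We can now state the main result.

{\it Suppose that for some momentum $p$ and some $0<\epsilon\le10^{-3}$,
\begin{equation}
\kappa(\epsilon p)\ge(1-\epsilon)\,\kappa(p),\qquad\kappa(0)<\tfrac12\kappa(p).
\label{hyp}
\end{equation}
Then there are a helicity-zero state and a bounded source $\sigma\ge0$ of finite total energy such that, for any fixed $\lambda>0$ and all sufficiently small $b>0$,
\begin{equation}
\Delta_0(b)\le-\frac1{70\,\epsilon}\,\sup_yf_b(y)<0 .
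\label{main}
\end{equation}
The same holds for $\lambda=0$ if the unregulated profile is bounded.}

The first condition in (\ref{hyp}) is Newton's law. The second is automatic in infinite volume. It also admits finite-volume models in which light massive gravitons dominate, of the kind proposed in Ref.~\cite{Kogan}.

The idea of the proof is that the resonance leaks out of the neighborhood of the brane through a layer of small measure. There $|\nabla u|$ is large, and there we put the source. Choose units in which $p=1$ and $\kappa(1)=1$. By continuity, there is a $q$ with $0<q<\epsilon$ and $\kappa(q)=1/2$. Thus $D(q)=1/(2q^2)$.

We use three standard properties of the Green function of a diffusion \cite{Markov}:
\begin{equation}
k^2\!\int G_k\,d\mu\le1,\qquad\int G_kG_l\,d\mu=\frac{D(k)-D(l)}{l^2-k^2},\qquad G_k(y)=D(k)\,\big\langle e^{-k^2\tau_o}\big\rangle_y .
\label{green}
\end{equation}
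Here $\tau_o$ is the time at which the diffusion started at $y$ first reaches $o$. The last property gives $0\le G_k\le D(k)$. The second gives $\int G_1G_k\,d\mu\ge D(k)-1$ for $k<1$.

As the probe we take
\begin{equation}
u=G_q-G_1\ge0,\qquad\psi=Hu=G_1-q^2G_q .
\end{equation}
Then $-\frac12\le\psi\le1$. Moreover,
\begin{equation}
\int\psi^2d\mu=\int\rho(dm)\left(\frac1{1+m^2}-\frac{q^2}{q^2+m^2}\right)^2\le\kappa(1)-\kappa(q)=\frac12,
\label{norm}
\end{equation}
because the quantity in parentheses lies between 0 and 1. The function $w=D(q)-u$ takes values in $[0,D(q)]$. We define the layer by
\[
\Sigma=\{t_1\le w\le t_2\},\qquad t_1=\frac1{2\epsilon},\qquad t_2=\frac2\epsilon<D(q).
\]

Let us show that $\Sigma$ has small measure. From (\ref{green}),
\[
\int G_1w\,d\mu\le D(q)-\big(D(q)-1\big)+1=2,\qquad
\int G_1\,d\mu\ge\int\frac{G_1G_\epsilon}{D(\epsilon)}\,d\mu\ge1-\frac1{D(\epsilon)}\ge1-2\epsilon^2 .
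\]
Since $G_1\le1$, Markov's inequality gives
\begin{equation}
\mu\{w<t_1\}\ge\int_{w<t_1}G_1\,d\mu\ge1-2\epsilon^2-\frac2{t_1}\ge1-4.1\,\epsilon .
\label{low}
\end{equation}
Next, $1-x^\alpha\le\alpha(1-x)$ for $0\le x\le1$ and $\alpha\ge1$. Applied to the last property in (\ref{green}), this yields
\[
1-\frac{G_\epsilon}{D(\epsilon)}\le\frac{\epsilon^2}{q^2}\Big(1-\frac{G_q}{D(q)}\Big)\le\frac{\epsilon^2\,w}{q^2D(q)}=2\epsilon^2w .
\]
So $G_\epsilon/D(\epsilon)\ge1-4\epsilon$ wherever $w\le t_2$. The integral of $G_\epsilon/D(\epsilon)$ over $X$ is at most $1/\kappa(\epsilon)$. Hence
\begin{equation}
\mu\{w\le t_2\}\le\frac1{(1-\epsilon)(1-4\epsilon)}\le1+5.1\,\epsilon .
\label{up}
\end{equation}
Subtracting (\ref{low}) from (\ref{up}), we find $\mu(\Sigma)\le10\,\epsilon$.

The flux of $\nabla u$ through this layer is nevertheless of order one. For a bounded function $\chi$, use (\ref{H}) for $u$ with $\phi=\int_w^{D(q)}\chi(t)\,dt$. This gives
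\begin{equation}
\int\chi(w)\,|\nabla u|^2d\mu=\int_0^{D(q)}\chi(t)\,\Phi(t)\,dt,\qquad\Phi(t)=\int_{w<t}\psi\,d\mu\le1 .
\label{flux}
\end{equation}
For $t_1\le t\le t_2$, the bounds (\ref{low}), (\ref{up}) and $q^2G_q\le\frac12$ imply
$\Phi(t)\ge1-4.1\epsilon-\frac12(1+5.1\epsilon)\ge0.49$.
By the Cauchy--Schwarz inequality,
\begin{equation}
\int_\Sigma|\nabla u|^4d\mu\ge\frac{\big[0.49\,(t_2-t_1)\big]^2}{10\,\epsilon}\ge\frac{0.054}{\epsilon^3}.
\label{four}
\end{equation}

For the source we take a concave function of $w$, a familiar device in the study of diffusion operators \cite{Markov}. Let $F_1(0)=0$. Let $F_1'$ equal $4\epsilon/5$ for $t\le t_1$, decrease linearly to zero between $t_1$ and $t_2$, and vanish afterwards. Then $F_1=1$ for $t\ge t_2$, and $F_1''=-8\epsilon^2/15$ on $(t_1,t_2)$. Set
\[
\sigma=F(w),\qquad F(t)=F_1(t)-t/D(q).
\]
The function $F$ is concave and vanishes at both ends of $[0,D(q)]$. Therefore $0\le\sigma\le u/D(q)\le1$, and $\int\sigma\,d\mu\le2$. The chain rule gives $H\sigma=-F'\psi-F''|\nabla u|^2$, so (\ref{Q2}) becomes
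\begin{equation}
Q[\sigma]=\int\Big[F\psi^2+F'\psi\,|\nabla u|^2+\frac13F''|\nabla u|^4\Big]d\mu .
\end{equation}
The first term is at most $\frac12$, by (\ref{norm}). In the second, $F'\psi\le F_1'+1/(2D(q))$, so (\ref{flux}) bounds it by $\frac32$. For the third we use (\ref{four}). Altogether,
\begin{equation}
Q[\sigma]\le2-\frac{0.0096}\epsilon\le-\frac{0.0076}\epsilon,\qquad\frac{Q[\sigma]}{\int\psi^2d\mu}\le-\frac{0.0152}\epsilon<-\frac1{70\,\epsilon}.
\label{Qs}
\end{equation}

It remains to pass from $\sigma$ to the actual profile. By (\ref{fb}), $f_b=\pi^{-1}K_0(b\lambda)\,P_b\sigma$, where $P_b$ is an average of $e^{-\tau H}$ with a probability weight. As $b\to0$ this weight concentrates at $\tau=0$, so $P_b\to1$ strongly in $L^1$. Since $P_b$ is symmetric and commutes with $H$, Eq.~(\ref{Q1}) gives
\[
3Q[P_b\sigma]=\int\Big[\sigma\,P_b\big(\psi^2+2\nabla\psi\cdot\nabla u\big)+F'\psi\,P_b|\nabla u|^2+F''|\nabla u|^2\,P_b|\nabla u|^2\Big]d\mu .
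\]
Here $P_b$ acts on integrable functions. The first two terms converge because $\sigma$ and $F'\psi$ are bounded. The last integrand is never positive, so Fatou's lemma applies. Thus $\limsup_{b\to0}Q[P_b\sigma]\le Q[\sigma]$. Together with $\sup f_b\le\pi^{-1}K_0(b\lambda)$ and (\ref{Qs}), this proves (\ref{main}) for $\lambda>0$.

Finally, suppose that the profile with $\lambda=0$ is bounded. It differs from the regulated one by $(2\pi)^{-1}\int d\tau\,e^{-b^2/4\tau}\,\tau^{-1}(1-e^{-\lambda^2\tau})\,e^{-\tau H}\sigma$. This function stays bounded as $b\to0$. So does its image under $H$, as an integration by parts in $\tau$ shows. It changes (\ref{Q1}) by a bounded amount, while $K_0(b\lambda)\to\infty$. This completes the proof.

\medskip

The general argument does not say how small $b$ must be. If the advance appeared only at microscopic $b$, short-distance physics could remove it. For asymptotically flat bulks such as the example of Ref.~\cite{DGP0}, this way out is closed.

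Consider any reflection-symmetric five-dimensional model that is flat outside a core. The warping and the induced terms inside the core are arbitrary. Normalize $\mu$ so that $d\mu=dz$ outside, and put $r_c=\mu({\rm core})$. Let $\ell$ be the effective thickness of the core, and let $G_N$ be the Newton constant associated with it. Both are defined in the Appendix. The DGP model has $\ell=0$. The GRS model, with AdS radius $L$ and brane separation $y_c\gg L$, has $r_c\simeq\frac12Le^{3y_c/L}$ and $\ell\simeq\frac14Le^{y_c/L}$.

Place a source of energy $E$ at a distance $z_0$ from the core, with $\ell\le z_0\le r_c$. In the Appendix we show that the helicity-zero state localized on the core obeys
\begin{equation}
\Delta_0\le8G_NE\left[\frac{r_c}R-\frac{r_c^2\,z_0}{3R^3}+\frac{4r_c^2\,\ell}{z_0^3}\right],\qquad R^2=b^2+z_0^2 .
\label{five}
\end{equation}
For $\ell\ll z_0\sim b\ll r_c$ this is an advance of order $G_NE\,(r_c/b)^2$. In the DGP model, the choice $z_0=r_c/6$ gives an advance at every $b<r_c/6$. A source on the brane gives a delay instead, so the effect cannot be seen with the shocks of Ref.~\cite{Kal}.

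An estimate indicates that this advance can be resolved within the effective theory. For a cosmological $r_c$, the DGP model is strongly coupled below about $10^3$~km \cite{LPR}. Since $b$ may be astronomical and $E$ is at our disposal, one can arrange $10^3~{\rm km}\ll\text{wavelength}\ll|\Delta_0|\ll b$.

A similar result holds for $N\ge3$. Let the bulk be spherically symmetric and flat at radii $z>a$, with $d\mu=z^{N-1}dz$ there. Put $r_c^2=\mu({\rm core})/[(N-2)a^{N-2}]$. For induced gravity on a shell of radius $a\ll r_c$, the mass of the resonance is approximately $1/r_c$. Let the source fill the region $a<z<R$, $|\vec x|>b$ with constant density $\cal E$, where now $R=4a+\sqrt{2N}\,b$. For the state localized on the core at $\vec x=0$ we find
\begin{equation}
\Delta_0\le{\cal E}\left[\frac{R^2}{N-2}-\frac{r_c^2}{12}\right].
\label{many}
\end{equation}
For $a\ll r_c$, the advance again extends up to $b$ of order $r_c$.

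\medskip

To conclude, a theory of the form (\ref{S}) that obtains an accurate Newton's law mostly from massive gravitons has a time advance in its helicity-zero sector. Neither additional scalars nor the Vainshtein mechanism remove it. If one adopts the criterion of Ref.~\cite{CEMZ}, such a theory must be modified at the impact parameters where the advance occurs. In the asymptotically flat cases treated above, these reach the crossover scale itself.

The result has limits. It concerns the tree-level delay, and we have not constructed closed timelike curves. Outside the cases (\ref{five}) and (\ref{many}) we have no lower bound on the relevant impact parameter. Curved branes, Lorentz-violating backgrounds, higher-curvature terms and discretized extra dimensions lie outside our assumptions.

\vspace{0.2in}
\begin{center}{\bf Appendix}\end{center}

Here we derive (\ref{dgp}), (\ref{five}) and (\ref{many}). Only one internal coordinate matters. We choose it to be $s\ge0$, defined by $\int|\nabla\psi|^2d\mu=\int\dot\psi^2ds$, where a dot denotes $d/ds$. Induced terms are atoms of $\mu$. With $v(s)=\int_{[0,s]}\psi\,d\mu=-\dot u$, Eq.~(\ref{Q2}) reads
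\begin{equation}
Q[f]=\int f\psi^2d\mu+\frac13\int\left[2\psi\,\dot f\,v-(Hf)\,v^2\right]ds .
\label{Q1d}
\end{equation}
This expression contains no derivative of $\psi$, so it extends to step profiles. We take $\psi=1$ on the core and $\psi=0$ outside.

In five dimensions, the core is $0\le s\le\ell$, and $ds=dz=d\mu$ outside it. For pure warping, with $A=1$ outside, $\ell=\int_{\rm core}A^{-3/2}dz$. The measure in (\ref{S}) is $M_5^3$ times the normalized one, where $M_5^3$ and $E$ count both sides of the brane. We set $8\pi G_N=1/(M_5^3r_c)$.

To make $u$ normalizable, give $\psi$ a tail equal to $-r_c/Z$ over a length $Z$. Its contributions to $\int\psi^2d\mu$ and $\int f\psi^2d\mu$ vanish as $Z\to\infty$. Outside the core, the bracket in (\ref{Q1d}) is the total derivative of $\dot fv^2$. Hence
\begin{equation}
Q[f]=\int_{\rm core}f\,d\mu-\frac{r_c^2}3\,\dot f(\ell^+)+\frac13\int_0^\ell\left[2\dot f\,v-(Hf)\,v^2\right]ds,\qquad\Delta_0=\frac{Q[f]}{r_c}.
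\label{Qcore}
\end{equation}
For $\ell=0$ this is (\ref{dgp}).

Let $\chi_k$ be the even solution of $H\chi_k=-k^2\chi_k$, normalized by $\int_{\rm core}\chi_k\,d\mu=1$. It is positive and satisfies $\dot\chi_k(s)=k^2\int_{[0,s]}\chi_k\,d\mu$. Therefore, on the core,
\[
0\le\dot\chi_k\le\dot\chi_k(\ell^+)=k^2,\qquad\chi_k(s)\le\frac1{r_c}+k^2s,\qquad\chi_k(\ell)\ge\frac1{r_c}.
\]
Between the brane and the source, the solution of (\ref{shock}) is
\[
f=8G_NE\,r_c\int_0^\infty dk\,J_0(kb)\,e^{-kz_0}\,\frac{\chi_k(s)}{\chi_k(\ell)+k}.
\]
No infrared regulator is needed. Inserting this in (\ref{Qcore}) and using $0\le v\le r_c$, we get
\begin{equation}
\Delta_0=8G_NE\,r_c\int_0^\infty dk\,J_0(kb)\,e^{-kz_0}\,\frac{1-\frac13k^2r_c^2+\alpha_k}{1+kr_c+\beta_k},
\label{exact}
\end{equation}
where
\[
0\le\alpha_k\le k^2r_c\ell+\tfrac16k^4r_c^2\ell^2,\qquad0\le\beta_k=r_c\chi_k(\ell)-1\le k^2r_c\ell .
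\]
Dropping $\alpha_k$ and $\beta_k$ changes the fraction by at most $\alpha_k/(kr_c)+\beta_k$. Since $|J_0|\le1$, the integral changes by at most
\[
\frac\ell{z_0^2}+\frac{r_c\ell^2}{z_0^4}+\frac{2r_c\ell}{z_0^3}\le\frac{4r_c\ell}{z_0^3}\qquad(\ell\le z_0\le r_c).
\]
The remaining fraction is
\[
\frac{1-\frac13k^2r_c^2}{1+kr_c}=\frac13-\frac{kr_c}3+\frac23\int_0^\infty d\xi\,e^{-\xi(1+kr_c)}.
\]
Now use $\int_0^\infty J_0(kb)\,e^{-kz}dk=(b^2+z^2)^{-1/2}$. The first two terms integrate to $1/(3R)$ and $-r_cz_0/(3R^3)$. The third gives a positive number smaller than $2/(3R)$. This proves (\ref{five}). It also shows that $\Delta_0>0$ when $\ell=z_0=0$.

For $N\ge3$, write $V=\mu({\rm core})$ and let $\sigma$ be the indicator function of $a<z<R$. Outside the core, $v=V$ and $ds=z^{1-N}dz$, so $\int v^2ds$ converges and no tail is needed. Integrating (\ref{fb}) with $\lambda=0$ over the source gives, at $\vec x=0$,
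\[
f=2{\cal E}\,PH^{-1}\sigma,\qquad P=b\sqrt H\,K_1(b\sqrt H)=\int_0^\infty d\tau\,\frac{b^2}{4\tau^2}\,e^{-b^2/4\tau}\,e^{-\tau H}.
\]
The weight in $P$ is a probability density. Hence $Hf=2{\cal E}P\sigma\ge0$, which implies $\dot f\le0$. Also
\[
\frac f{2\cal E}\le\sup H^{-1}\sigma\le\int_0^\infty\frac{\min(z,R)^N}{N\,z^{N-1}}\,dz=\frac{R^2}{2(N-2)}.
\]
The bracket in (\ref{Q1d}) is therefore nowhere positive. Keeping only its exterior part, we find
\begin{equation}
\frac{\Delta_0}{2\cal E}\le\frac{R^2}{2(N-2)}-\frac{r_c^2}3\int_0^1P\sigma\,d\xi,\qquad\xi=(a/z)^{N-2}.
\label{last}
\end{equation}

The quantity $P\sigma(z)$ is the probability that the diffusion started at radius $z$ lies in $a<z<R$ at the random time $\tau$. Until it meets the core, this diffusion is free Brownian motion, and the probability that it ever meets the core is $\xi$. The free displacement at time $\tau$ has a density proportional to $(b^2+r^2)^{-1-N/2}$. It exceeds $r$ with probability
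\[
1-(1+b^2/r^2)^{-N/2}\le\frac{Nb^2}{2r^2},
\]
and this bound equals $\frac14$ at $r=\sqrt{2N}\,b$. For $\xi\ge\frac14$ we have $z\le4a$, and hence $P\sigma\ge\frac34-\xi$. The integral in (\ref{last}) is thus at least $\frac18$, which proves (\ref{many}). The integrals over $\vec x$ converge, so the source may be cut off at a large radius to make its energy finite, with an arbitrarily small change in $\Delta_0$.

\end{document}
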